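# A short proof of the Banaji–Rutar formula for infinitely generated self-conformal sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Banaji and Rutar determined the covering numbers of the limit set of an infinite conformal iterated function system in terms of its Hausdorff dimension and the covering numbers of its set of fixed points. They deduced a criterion for the existence of the box dimension. We derive their formula from two elementary packing inequalities, each proved in one paragraph. The argument gives a slightly sharper estimate and needs neither the cone condition nor the bounded neighbourhood condition.

## 1. Introduction

### Setting

Let $X\subset\mathbb R^d$ be compact and connected, and let $I$ be a non-empty countable set. Let $S_i\colon X\to X$, $i\in I$, be injective maps with Lipschitz constants at most $\xi<1$. For a finite word $w=i_1\cdots i_n\in I^*$ put $S_w=S_{i_1}\circ\dots\circ S_{i_n}$; the empty word gives the identity. We assume the following.

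* **Conformality.** There is a connected open set $V\supset X$ such that each $S_i$ extends to a conformal $C^1$ diffeomorphism of $V$ into $V$.
* **Bounded distortion.** There is $K\ge1$ such that $\|S_w'(x)\|\le K\|S_w'(y)\|$ for all $x,y\in V$ and $w\in I^*$.
* **Open set condition.** The interior $U$ of $X$ is non-empty, and the sets $S_i(U)$ are pairwise disjoint subsets of $U$.

The conformal iterated function systems of [MU1] and [BR] satisfy these conditions. They are also required to be $C^{1+\varepsilon}$ and to satisfy a cone condition, which we do not assume.

A sequence $i_1i_2\cdots\in I^{\mathbb N}$ is a *coding* of the unique point of $\bigcap_n S_{i_1\cdots i_n}(X)$. The *limit set* $\Lambda$ consists of the points that have a coding. For non-empty $J\subset I$, let $\Lambda_J$ consist of those with a coding in $J^{\mathbb N}$. Let $p_i$ be the fixed point of $S_i$, and put
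$$F=\{p_i:i\in I\},\qquad h=\dim_{\mathrm H}\Lambda .$$
Note that $S_w(F)\subset\Lambda$ for every $w\in I^*$.

Let $N_r(E)$ be the least number of open balls of radius $r$ needed to cover $E$. For $0<r<1$ define
$$\psi(r)=\sup_{0<\theta\le1}\left((1-\theta)h+\frac{\log N_{r^\theta}(F)}{\log(1/r)}\right).$$

### Previous results

Mauldin and Urbański found a formula for $h$ in [MU1]. In [MU2] they showed that $\overline{\dim}_{\mathrm B}\Lambda=\max\{h,\overline{\dim}_{\mathrm B}F\}$. The lower box dimension was determined by Banaji and Rutar.

**Theorem 1** ([BR, Theorems C and B]).

(i) *We have*
$$\lim_{r\to0}\left(\frac{\log N_r(\Lambda)}{\log(1/r)}-\psi(r)\right)=0.$$
*In particular, $\underline{\dim}_{\mathrm B}\Lambda=\liminf_{r\to0}\psi(r)$.*

(ii) *The box dimension of $\Lambda$ exists if and only if $\overline{\dim}_{\mathrm B}F\le\max\{h,\underline{\dim}_{\mathrm B}F\}$.*

The proof in [BR] iterates a recursion for $N_r(\Lambda)$ and loses a constant factor at each step. To absorb this loss it passes to a high iterate of the system. It must then show that $\psi$ is asymptotically unchanged when $F$ is replaced by an orbit set, and again when the system is replaced by an iterate. The lower bound also uses a bound on the number of cylinders near a point (the *bounded neighbourhood condition*), a count of words in a finite subsystem, and a discretisation of $\theta$ with a continuity estimate.

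I know of no other proof of Theorem 1. The closest later result is due to Orgoványi and Rutar [OR]. Extending work of Fraser [Fr], they obtain the same formula for inhomogeneous attractors of finite systems. They deduce it from their theory of two-scale branching functions, again under a hypothesis limiting the concentration of cylinders.

### What is new

For $t\in\mathbb R$ and $0<r<1$ put
$$G_t(r)=\sup_{r\le R\le1}\,(R/r)^t\,N_R(F).$$
We prove the following estimate, from which Theorem 1(i) is immediate.

**Theorem 2.** *Whenever $s<h<t$, there is $C\geq 1$ such that*
$$C^{-1}G_s(r)\le N_r(\Lambda)\le C\,G_t(r)\qquad(0<r<1).$$

This is slightly sharper than Theorem 1(i). For example, if $N_r(F)\asymp r^{-b}$ with $b>h$, it gives $N_r(\Lambda)\asymp r^{-b}$ with no factor $r^{-o(1)}$.

The main contribution is the proof, which consists of inequalities (2) and (3) below. The first approximates $\Lambda$ by copies of $F$ in a single step, so there is no recursion and no change of system. The second places copies of $F$ near points that are already separated, so overlaps never have to be counted.

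Several ideas have precedents. Sums like the one in (2) occur in [Fr] and, for high iterates, in [BR]. Finite subsystems are also used in [BR]. Placing small copies of a set in disjoint balls is the idea behind Falconer's implicit method [Fa].

## 2. Proof of the formula

### Preliminaries

We write $\lesssim$, $\gtrsim$ and $\asymp$ for inequalities up to positive factors independent of the scales $r,R,\delta$.

A set is *$r$-separated* if its distinct points are at distance at least $r$. Let $P_r(E)$ be the largest size of an $r$-separated subset of $E$. For fixed $\lambda>0$ we have the usual comparisons
$$P_{\lambda r}(E)\asymp N_{\lambda r}(E)\asymp N_r(E), \tag{1}$$
uniformly in $r>0$ and in bounded $E\subset\mathbb R^d$. In particular, rescaling space changes $N_r(\Lambda)$ and $G_t(r)$ only by bounded factors. So we may assume that $\operatorname{diam}X=1$.

Let $\rho_w$ be the Lipschitz constant of $S_w$ on $X$. Then $\rho_\varnothing=1$ and $\operatorname{diam}S_w(X)\le\rho_w\le\xi^{|w|}$.

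We use two classical facts from [MU1], both of which are also used in [BR]. They are proved in Section 4.

**(A)** *There is $\kappa\in(0,1]$ such that $|S_w(x)-S_w(y)|\ge\kappa\rho_w|x-y|$ for all $w\in I^*$ and $x,y\in X$. Consequently $\rho_{vw}\ge\kappa\rho_v\rho_w$.*

**(B)** (Bowen's formula, [MU1, Theorem 3.15].) *We have $h=\sup\{\dim_{\mathrm H}\Lambda_J:J\subset I\text{ finite}\}$, and $\sum_{w\in I^*}\rho_w^t<\infty$ for every $t>h$.*

### The upper bound

Let $0<r<1$ and $x\in\Lambda$. In a coding of $x$, let $w$ be the longest prefix with $\rho_w\ge r$, and let $i$ be the next letter. Both $x$ and $S_w(p_i)=S_{wi}(p_i)$ lie in $S_{wi}(X)$, which has diameter less than $r$. So every point of $\Lambda$ is within distance $r$ of a point of $\bigcup_{\rho_w\ge r}S_w(F)$. Moving each point of a $3r$-separated set by less than $r$ leaves the points $r$-separated. Hence
$$P_{3r}(\Lambda)\le\sum_{\rho_w\ge r}P_r(S_w(F))\le\sum_{\rho_w\ge r}P_{r/\rho_w}(F). \tag{2}$$

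Taking $R=r/\rho_w\in[r,1]$ in the definition of $G_t$ gives $N_{r/\rho_w}(F)\le\rho_w^t\,G_t(r)$. For $t>h$, it follows from (1), (2) and (B) that
$$N_r(\Lambda)\lesssim G_t(r)\sum_{w\in I^*}\rho_w^t\lesssim G_t(r).$$

### The lower bound

Let $J\subset I$ be finite and non-empty, put $c=\kappa\min_{j\in J}\rho_j>0$, and let $\delta,R\in(0,1]$. Take a $3\delta$-separated set $Y\subset\Lambda_J$ and an $R$-separated set $Z\subset F$. For each $y\in Y$ fix a coding in $J^{\mathbb N}$, and let $w(y)$ be its shortest prefix with $\rho_{w(y)}<\delta$. By minimality and (A), $\rho_{w(y)}\ge c\delta$. So, again by (A), $S_{w(y)}(Z)$ is a $\kappa c\delta R$-separated subset of $\Lambda\cap B(y,\delta)$. The balls $B(y,\delta)$, $y\in Y$, are at mutual distance at least $\delta\ge\kappa c\delta R$. Taking the union over $y$ gives
$$P_{\kappa c\delta R}(\Lambda)\ge P_{3\delta}(\Lambda_J)\,P_R(F). \tag{3}$$

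Given $s<h$, use (B) to fix $J$ with $s<\dim_{\mathrm H}\Lambda_J\le\underline{\dim}_{\mathrm B}\Lambda_J$. Then $N_\delta(\Lambda_J)\gtrsim\delta^{-s}$ for all $0<\delta\le1$. For $r\le R\le1$, take $\delta=r/R$ in (3) and apply (1):
$$N_r(\Lambda)\gtrsim N_{r/R}(\Lambda_J)\,N_R(F)\gtrsim(R/r)^sN_R(F).$$
Thus $N_r(\Lambda)\gtrsim G_s(r)$, and Theorem 2 is proved. ∎

### Proof of Theorem 1(i)

The substitution $R=r^\theta$ gives $r^{-\psi(r)}=G_h(r)$. (The endpoint $R=1$ does not affect the supremum, because $N_1(F)\le N_R(F)$ for $R<1$.) Since $1\le R/r\le1/r$, Theorem 2 gives, for each fixed $\varepsilon>0$,
$$r^{\varepsilon}G_h(r)\le G_{h-\varepsilon}(r)\lesssim N_r(\Lambda)\lesssim G_{h+\varepsilon}(r)\le r^{-\varepsilon}G_h(r).$$
Take logarithms, divide by $\log(1/r)$, let $r\to0$, and then let $\varepsilon\to0$. ∎

## 3. Existence of the box dimension

Write $a=\underline{\dim}_{\mathrm B}F$ and $b=\overline{\dim}_{\mathrm B}F$.

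**Proof of Theorem 1(ii).** Fix $\beta>\max\{h,b\}$. For $r\le R\le1$ we have both $N_R(F)\lesssim R^{-\beta}$ and $N_R(F)\le N_r(F)$. The geometric mean of these bounds, with weights $h/\beta$ and $1-h/\beta$, gives
$$R^hN_R(F)\lesssim N_r(F)^{1-h/\beta}. \tag{4}$$
Thus $G_h(r)\lesssim r^{-h}N_r(F)^{1-h/\beta}$, and part (i) yields
$$\underline{\dim}_{\mathrm B}\Lambda\le h+(1-h/\beta)a,\qquad \overline{\dim}_{\mathrm B}\Lambda\le h+(1-h/\beta)b\le\beta .$$
Since $F\subset\Lambda$ and $h\le\underline{\dim}_{\mathrm B}\Lambda$, we obtain
$$\max\{h,a\}\le\underline{\dim}_{\mathrm B}\Lambda\le\overline{\dim}_{\mathrm B}\Lambda=\max\{h,b\}.$$
If $b\le\max\{h,a\}$, the two ends agree and the box dimension exists. Otherwise $b>h$ and $b>a$, and letting $\beta\downarrow b$ gives
$$\underline{\dim}_{\mathrm B}\Lambda\le h+(1-h/b)a<b=\overline{\dim}_{\mathrm B}\Lambda. \qquad∎$$

For completeness we recover two applications from [BR].

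**The bound in [BR, Theorem D].** *If $b>h$, then*
$$\underline{\dim}_{\mathrm B}\Lambda\le h+\frac{(b-h)(d-h)a}{db-ha}.$$

Fix $\beta>b$ and put $\gamma=(d-ah/\beta)/(d-h)\ge1$. Let $\delta\to0$ along a sequence with $N_\delta(F)=\delta^{-a+o(1)}$, and set $r=\delta^\gamma$. For $\delta\le R\le1$, inequality (4) at scale $\delta$ gives $R^hN_R(F)\le\delta^{-a(1-h/\beta)+o(1)}$. For $r\le R\le\delta$ the same bound holds, because
$$R^hN_R(F)\lesssim R^h(\delta/R)^dN_\delta(F)\le r^{h-d}\delta^dN_\delta(F)=\delta^{-a(1-h/\beta)+o(1)}.$$
Hence $\underline{\dim}_{\mathrm B}\Lambda\le h+a(1-h/\beta)/\gamma$. Now let $\beta\downarrow b$. We do not repeat the constructions in [BR] that show this bound is sharp.

**The continued fraction example of [BR, Theorem A].** For non-empty $I\subset\{2,3,\dots\}$, the maps $S_n(x)=1/(n+x)$, $n\in I$, form a conformal system on $[0,1]$; see [MU2]. Its limit set is Borel and invariant under the Gauss map. Moreover, $\rho_n\le n^{-2}$ and $0<n^{-1}-p_n<n^{-3}$.

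Choose an integer $m$ with $\sum_{k\ge m}k^{-6/5}<1$, put $m_j=m^{j!}$, and let
$$I=\{k^2: k\in\mathbb N,\ m_j\le k\le2m_j\text{ for some }j\ge1\}.$$
Then $\sum_{n\in I}\rho_n^{3/10}<1$, so covering by cylinders gives $h\le3/10$. The $j$th block contributes more than $m_j$ fixed points with gaps $\gtrsim m_j^{-3}$, so $b\ge1/3$. All but at most $2m_j$ points of $F$ lie in $(0,m_{j+1}^{-2})$, so $a=0$. By Theorem 1(ii), the box dimension of $\Lambda$ does not exist.

## 4. Proofs of the two classical facts

The arguments in this section are standard; compare [H] and [MU1]. We include them to make the paper self-contained and to check that the cone condition is not needed. As before, $\operatorname{diam}X=1$.

**Proof of (A).** Choose $\eta\in(0,1]$ such that $\overline{B(x,\eta)}\subset V$ for all $x\in X$. Since $X$ is compact and connected, there is $L\ge1$ such that any two of its points are joined by a chain in $X$ with at most $L$ steps, each of length at most $\eta$.

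Fix $w$ and put $\lambda=\inf_V\|S_w'\|$, so that $0<\lambda\le\|S_w'\|\le K\lambda$ on $V$. Apply the mean value inequality directly when $|x-y|\le\eta$, and along a chain otherwise. This gives $\rho_w\le LK\lambda$.

Now let $x,y\in X$ be distinct, and put $D=B(x,\eta|x-y|)$. Then $\overline D\subset V$ and $y\notin D$. So the open set $S_w(D)$ contains $S_w(x)$ but not $S_w(y)$. Follow the segment from $S_w(x)$ to $S_w(y)$ until it first leaves $S_w(D)$. The preimage of this piece joins $x$ to $\partial D$, so it has length at least $\eta|x-y|$. By conformality, $S_w$ multiplies lengths of curves by at least $\lambda$. Hence
$$|S_w(x)-S_w(y)|\ge\lambda\eta|x-y|\ge\frac{\eta}{LK}\,\rho_w|x-y|. \qquad∎$$

**Proof of (B).** Let $h^*=\sup\{\dim_{\mathrm H}\Lambda_J:J\text{ finite}\}\le h$, and fix $s>h^*$. We claim that
$$\sum_{w\in I^n}(\kappa\rho_w)^s\le1\qquad\text{for all }n\ge1. \tag{5}$$

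Suppose not. Then for some $n$ and some finite $J$, the sum over $W=J^n$ exceeds $1$. Choose a probability vector $(q_w)_{w\in W}$ with $q_w\le(\kappa\rho_w)^s$. Let $\mu$ be the associated Bernoulli measure on $W^{\mathbb N}$, and let $\nu$ be its image on $\Lambda_J$ under the coding map. By (A), the cylinder of any word $v\in W^*$ has $\mu$-measure at most $\rho_v^s$.

Given $0<r\le1$, cut each sequence in $W^{\mathbb N}$ at its first prefix $v\in W^*$ with $\rho_v<r$. The resulting words satisfy $r\kappa\min_{w\in W}\rho_w\le\rho_v<r$, and none is a prefix of another. The corresponding sets $S_v(U)$ are disjoint by the open set condition, and have volume $\gtrsim r^d$ by (A).

If $S_v(X)$ meets a ball $B(x,r)$, then $S_v(U)\subset B(x,2r)$. Comparing volumes, the number of such $v$ is bounded independently of $x$ and $r$. Therefore $\nu(B(x,r))\lesssim r^s$. The mass distribution principle gives $\dim_{\mathrm H}\Lambda_J\ge s>h^*$, a contradiction. This proves (5).

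For $t>s$, inequality (5) gives
$$\sum_{w\in I^n}\rho_w^t\le\kappa^{-s}\xi^{n(t-s)}.$$
Summing over $n$ shows that $\sum_{w\in I^*}\rho_w^t<\infty$. The sets $S_w(X)$, $w\in I^n$, cover $\Lambda$, so the same estimate shows that $h\le t$. Since $t>s>h^*$ were arbitrary, $h=h^*$ and both assertions follow. ∎

**Remark on separation.** Inequalities (2) and (3) use no separation assumption. The open set condition enters only through the volume count in the proof of (B). The bounded neighbourhood condition of [BR, §2.1] gives that count directly, after covering $X\cap B(x,r)$ by boundedly many smaller balls. So Theorems 1 and 2 also hold with that condition in place of the open set condition.
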